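# A short proof that the Painlevé test is equivalent to the resolution of movable poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Yan proved that a polynomial system of differential equations that passes the Painlevé test is regularized at its movable poles by a triangular change of variables. We give a short proof, based on the orders of the forms $dt\wedge du_1\wedge\dots\wedge du_i$ at the pole. These orders can be read off from the resonance matrix. They do not depend on coordinates, and they show where to cut each Laurent series. We also prove the converse and the Hamiltonian version of the theorem. The only analytic tools are the inverse function theorem and Cauchy's existence theorem with parameters.

## 1. Statement and background

Consider a system

$$u'=f(t,u),\qquad u=(u_1,\dots,u_n),\tag{1}$$

with $f$ holomorphic in $t$ and polynomial in $u$. As in [1], all statements are local and concern one family of Laurent series at a time.

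**Balances.** Put $x=t-t_0$ and $r=(r_2,\dots,r_n)$. A *balance* is a formal solution

$$U_i=\sum_{j\ge0}a_{ij}(t_0,r)\,x^{j-k_i},\qquad k_i\in\mathbb Z,$$

whose coefficients are holomorphic on a connected open set $W\subset\mathbb C^n$, with $k_ia_{i0}\not\equiv0$ for some $i$. The other leading coefficients may vanish.

Regard $x,t_0,r$ as independent variables, and put

$$D_1=\partial_x-\partial_{t_0},\qquad D_s=\partial_{r_s}\quad(s\ge2).$$

These are the derivatives with respect to $-t_0$ and $r_s$ at fixed $t$. The balance is *full* if $\det(D_sU_i)$ is not the zero series. This says that its $n$ parameters are independent, which is how the introduction of [1] defines passing the Painlevé test.

Section 2 of [1] uses a stronger condition. The balance is *principal at $b\in W$* if there are integers $\lambda_1=-1$ and $0\le\lambda_2\le\dots\le\lambda_n$, the resonances, such that:

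- $a_{ij}$ is independent of $r_s$ for $j<\lambda_s$;
- the *resonance matrix* $R$, with entries $R_{i1}=-k_ia_{i0}$ and $R_{is}=\partial a_{i,\lambda_s}/\partial r_s$ for $s\ge2$, is invertible at $b$.

The first condition and the definition of $R$ give

$$D_sU_i=x^{\lambda_s-k_i}\bigl(R_{is}+O(x)\bigr).\tag{2}$$

In particular, a principal balance is full.

**Resolutions.** Write $w=(\tau,\rho)=(\tau,\rho_2,\dots,\rho_n)$. A change of variables $u=\Phi(t,w)$ near a point with $\tau=0$ is *triangular* if, for some numbering of the $u_i$,

$$u_1=\tau^{-k},\qquad u_i=\alpha_i+\beta_i\rho_i\quad(i\ge2).$$

Here $k$ is a nonzero integer. The functions $\alpha_i,\beta_i$ of $t,\tau,\rho_2,\dots,\rho_{i-1}$ are holomorphic apart from poles along $\tau=0$, and $\beta_i\ne0$ for $\tau\neq0$.

We call $\Phi$ a *resolution* if the transformed system $w'=g(t,w)$ is holomorphic at the point and $g_1\neq0$ there. The last condition is the requirement $\tau'(t_0)\ne0$ of [1]. We say that $\Phi$ *resolves $U$ at $b$* if, in addition, $U=\Phi(t,w)$ for $(t_0,r)$ near $b$, where $w$ is a power series solution of the new system with $\tau(t_0)=0$.

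**Theorem 1.**

**(a)** *Let $U$ be principal at $b$. After the $u_i$ are renumbered, $U$ is resolved at $b$ by a change of variables*

$$u_1=\tau^{-k_1},\qquad u_i=\sum_{-k_i\le j<m_i}c_{ij}(t,\rho_2,\dots,\rho_{i-1})\,\tau^j+\rho_i\,\tau^{m_i}\quad(i\ge2),\tag{3}$$

*with $c_{ij}$ holomorphic and $m_i=\lambda_i-k_i$. The series $U$ converges for $(t_0,r)$ near $b$ and small $x\ne0$.*

**(b)** *Let $U$ be full, with any numbering for which $k_1a_{10}\not\equiv0$. Then the same conclusions hold, for suitable integers $m_i$, at every $b$ outside a proper analytic subset of $W$.*

**(c)** *Conversely, for any resolution, the solutions with $w(t_0)=(0,r)$ give a full balance. Suppose its exponents are Fuchsian: each $f_i$ has weighted degree at most $k_i+1$ when $u_j$ has weight $k_j$. Then, near a generic point, this balance is principal after a change of the parameters $r$.*

Thus (1) has a full balance if and only if it has a triangular resolution.

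**Previous work.** Adler and van Moerbeke [2] used Laurent solutions to complete the phase space of algebraically integrable systems. Ercolani and Siggia [3] constructed charts at the poles in Hamiltonian examples. Hu and Yan developed triangular changes of variables in [4, 5], and with Yee for Hamiltonian systems in [6].

The general result is Theorem A of Hu and Yan [1]. Part (a) is its forward direction together with its corollary on convergence, under the same hypotheses. Their proof is the simplest I know in this generality. Chiba [7] constructs regularizing charts using normal forms and weighted blow-ups, for systems with a quasi-homogeneous principal part. For convergence alone, see also [7, 8].

**What is new.** The main contribution is the proof of (a). The proof in [1] reverts series at each resonance, derives recursions for the coefficients, and substitutes them into the remaining series. It then computes a new resonance matrix and shows that it is still invertible. The result is block triangular, and a second change of variables makes it triangular.

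Here the resonance matrix is used once, to find the orders of $n$ differential forms. Nothing has to be updated afterwards, because these orders do not depend on coordinates. No coefficient recursion is needed, and zero or repeated resonances need no special treatment. The underlying idea is the classical fact that the pivots of Gaussian elimination are ratios of minors. I keep three ideas from [1]: the variable $\tau$, the truncation of series, and the deduction of regularity from the existence of enough power series solutions.

The same proof gives (b), which needs no resonance matrix. Theorem A is stated as an equivalence, but [1] gives no separate argument for the converse. Part (c) supplies one. Section 3 shows that its conclusion "principal" can fail without the Fuchsian condition, which is the setting of [1, §4]. Section 4 gives a short proof of the Hamiltonian Theorem B of [1].

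## 2. Proof of (a) and (b)

### Formal coordinates

Let $A$ be the ring of formal power series in $x$ whose coefficients are holomorphic germs in $(t_0,r)$ at $b$. An element is a unit exactly when its constant term is nonzero at $b$. By the binomial series, units have roots of every order.

We use differential forms in $dx,dt_0,dr_2,\dots,dr_n$ with coefficients in $A[x^{-1}]$. A *chart* is a tuple $(t,\tau,y_2,\dots,y_n)$ in $A$ such that $t=t_0+x$, $\tau$ is $x$ times a unit, and $dt,d\tau,dy_2,\dots,dy_n$ is a basis of the 1-forms over $A$. The last condition says that $\det(\partial y/\partial r)$ is a unit.

In a chart, every $F\in x^mA$ has a unique Laurent expansion in $\tau$ whose coefficients are holomorphic germs in $(t,y)$, and it has the form

$$F=\sum_{j\ge m}c_j(t,y)\,\tau^j.\tag{4}$$

Here $c_j(t,y)\in A$ is defined by Taylor's formula. Indeed, at $x=0$ the functions $(t,y)$ are local coordinates at $b$, by the inverse function theorem. So there is a unique germ $c_m$ with $c_m(t,y)\equiv\tau^{-m}F \pmod x$. Subtract $c_m(t,y)\tau^m$ and repeat. The chain rule and termwise differentiation are valid, because modulo any power of $x$ they involve only finitely many holomorphic functions.

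Call a form *pure of order $N$* if all its coefficients lie in $x^NA$ and one of them is $x^N$ times a unit. Equivalently, its coefficients generate the $A$-module $x^NA=\tau^NA$. So purity and order are the same in every chart. Put

$$\Theta_i=dt\wedge dU_1\wedge\dots\wedge dU_i.$$

In the chart $(t,x,r)$, the coefficients of $\Theta_i$ are the $i\times i$ minors of the first $i$ rows of the matrix $(D_sU_j)$, whose rows are indexed by $j$.

### Step 1. Each $\Theta_i$ is pure

In case (a), permute the rows of $R(b)$ so that all its leading principal minors are nonzero. This is possible for any invertible matrix. In particular $k_1a_{10}(b)\ne0$.

By (2), the coefficient of $\Theta_i$ belonging to a set $S$ of $i$ columns is

$$x^{\sum_{s\in S}\lambda_s-(k_1+\dots+k_i)}\bigl(\det R_{\{1,\dots,i\},S}+O(x)\bigr).$$

The exponent is least for $S=\{1,\dots,i\}$, and for this $S$ the bracket is a unit. So $\Theta_i$ is pure of order $N_i=\sum_{j\le i}(\lambda_j-k_j)$.

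In case (b), $\Theta_n\ne0$, so every $\Theta_i\ne0$. Let $x^{N_i}$ be the lowest power of $x$ in $\Theta_i$. Choose one of the nonzero holomorphic functions $h_i(t_0,r)$ that multiply this power in the coefficients of $\Theta_i$. Take any $b$ with $(a_{10}h_1\cdots h_n)(b)\ne0$. Then $\Theta_i$ is pure of order $N_i$.

In both cases $N_1=-k_1-1$. Put $m_i=N_i-N_{i-1}$ for $i\ge2$.

### Step 2. Cut $U_i$ at $\tau^{m_i}$

Put $\tau=x\,(x^{k_1}U_1)^{-1/k_1}$. Then $U_1=\tau^{-k_1}$, and $(t,\tau,r)$ is a chart.

Suppose we have a chart $(t,\tau,\rho_2,\dots,\rho_{i-1},y_i,\dots,y_n)$ in which $U_1,\dots,U_{i-1}$ have the form (3). Since (3) is triangular,

$$\Theta_i=-k_1\tau^{N_{i-1}}\,dt\wedge d\tau\wedge d\rho_2\wedge\dots\wedge d\rho_{i-1}\wedge\sum_{s\ge i}\frac{\partial U_i}{\partial y_s}\,dy_s.$$

By Step 1, all the derivatives $\partial U_i/\partial y_s$ lie in $\tau^{m_i}A$. One of them, say $\partial U_i/\partial y_i$, is $\tau^{m_i}$ times a unit.

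Expand $U_i$ as in (4), and collect the terms of degree at least $m_i$:

$$U_i=\sum_{-k_i\le j<m_i}c_{ij}\,\tau^j+\rho_i\,\tau^{m_i},\qquad\rho_i\in A.$$

Since $\partial U_i/\partial y_s\in\tau^{m_i}A$, the displayed $c_{ij}$ do not depend on $y_i,\dots,y_n$. So $U_i$ has the form (3). Moreover $\partial\rho_i/\partial y_i=\tau^{-m_i}\partial U_i/\partial y_i$ is a unit, so replacing $y_i$ by $\rho_i$ gives another chart.

By induction we obtain a chart $(t,w)=(t,\tau,\rho_2,\dots,\rho_n)$ and a change of variables $\Phi$ of the form (3) with $U=\Phi(t,w)$. The sums in (3) are finite, so $\Phi$ is an actual holomorphic map for $\tau\ne0$.

### Step 3. The new system is regular

The transformed system is $w'=g(t,w)$, where

$$g=(\partial_w\Phi)^{-1}\bigl(f(t,\Phi)-\partial_t\Phi\bigr).$$

The matrix $\partial_w\Phi$ is triangular, with diagonal $-k_1\tau^{-k_1-1},\tau^{m_2},\dots,\tau^{m_n}$. Hence $g$ is a Laurent polynomial in $\tau$ with coefficients holomorphic in $(t,\rho)$.

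Since $U=\Phi(t,w)$ solves (1), the series $w$ of Step 2 satisfy

$$g(t,w)=\partial_xw\in A^n.$$

By the uniqueness of (4), $g$ contains no negative power of $\tau$. So $g$ is holomorphic. Also $g_1=\partial_x\tau$ is a unit, so $\Phi$ is a resolution.

Finally, a formal power series solution of a holomorphic system is determined by its initial value. By Cauchy's theorem, $w$ therefore converges near $(x,t_0,r)=(0,b)$. Hence $U=\Phi(t,w)$ converges for small $x\ne0$. This proves (a) and (b). ∎

## 3. The converse

**Proof of (c).** Let $w$ solve $w'=g(t,w)$ with $w(t_0)=(0,r)$. It is holomorphic in $(x,t_0,r)$, and

$$\tau=x\bigl(g_1(t_0,0,r)+O(x)\bigr),\qquad\rho=r+O(x).$$

So $(t,w)$ is a chart, and $U=\Phi(t,w)$ is a balance with $k_1=k$ and $a_{10}$ nowhere zero. It is full because

$$\Theta_n=-k\,\tau^{-k-1}\beta_2\cdots\beta_n\;dt\wedge d\tau\wedge d\rho_2\wedge\dots\wedge d\rho_n\ne0.$$

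Now assume that the exponents are Fuchsian. List the $a_{ij}$ in order of increasing $j$. Keep each one whose $r$-gradient is independent of the earlier gradients over the field of meromorphic functions on $W$. Exactly $n-1$ are kept, since otherwise $D_2U,\dots,D_nU$ would be dependent.

Near a point where their Jacobian in $r$ is nonzero, take the kept coefficients, in order, as new parameters $r_2,\dots,r_n$. If $r_s=a_{ij}$, put $\lambda_s=j$. By construction, every $a_{ij}$ with $j<\lambda_s$ is independent of $r_s$, so (2) holds. The first column of $R$ is nonzero. The columns with a common resonance $\lambda_s\ge0$ are independent, because they contain an identity submatrix.

It remains to compare different resonances. Each $Y=D_sU$ solves $\partial_xY=f_u(t,U)Y$. The Fuchsian condition gives

$$\frac{\partial f_i}{\partial u_j}(t,U)=x^{k_j-k_i-1}\bigl(M_{ij}+O(x)\bigr)$$

for some matrix $M(t_0,r)$. Insert (2) and compare the coefficients of $x^{\lambda_s-k_i-1}$. This shows that column $s$ of $R$ is an eigenvector of the Kowalevski matrix $M+\operatorname{diag}(k_i)$ with eigenvalue $\lambda_s$. Eigenspaces for distinct eigenvalues are independent, so $R$ is invertible. ∎

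**Example: the Fuchsian condition cannot be dropped.** Consider

$$u_1'=u_2'=u_1^2(u_1-u_2).$$

The change $u_1=\tau^{-1}$, $u_2=\tau^{-1}+\rho$ gives $\tau'=\rho$, $\rho'=0$. It is a resolution near $\rho=1$.

Since $c=u_2-u_1$ is constant along solutions, every Laurent solution with a pole is

$$U_1=\frac1{cx},\qquad U_2=\frac1{cx}+c.$$

Suppose such a family, with $c=c(t_0,r_2)$, were principal. Both $k_i$ are at least $1$. One of them equals $1$, because the first column of $R$ is nonzero. Also $c$ must depend on $r_2$, so $\lambda_2=0$. Row $i$ of $R$ is then $(-1/c,\ \partial_{r_2}(1/c))$ if $k_i=1$, and zero if $k_i>1$. So $R$ is singular, a contradiction.

For arbitrary polynomial systems, the converse must therefore be read with "$n$ free parameters" as the meaning of passing the test.

## 4. Hamiltonian systems

Let $n=2\nu$, and let (1) be $q_i'=H_{p_i}$, $p_i'=-H_{q_i}$, with $H$ holomorphic in $t$ and polynomial in $(q,p)$. Order the variables as

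$$u=(q_1,\dots,q_\nu,p_\nu,\dots,p_1),\tag{5}$$

and put $\sigma=\sum dq_i\wedge dp_i$. As in [1], we allow *canonical exchanges*: permutations of the pairs $(q_i,p_i)$, and replacements $(q_i,p_i)\mapsto(p_i,-q_i)$. We write $[\,\cdot\,]_+$ for the operation of deleting negative powers of $\tau$.

**Theorem 2.** *Assume one of the following.*

1. *$U$ is principal at $b$, and the columns $v_s$ of $R(b)$ satisfy $\sigma(v_s,v_{s'})=0$ for $s+s'\le n$.*
2. *$U$ is full, and $b$ lies outside a suitable proper analytic subset of $W$.*

*Then, after canonical exchanges, $U$ is resolved at $b$ by a triangular change $\Phi$ that is canonical for each $t$. The new system has Hamiltonian $[H\circ\Phi]_+$. If $H$ is independent of $t$, then so is $\Phi$, and $[H\circ\Phi]_+=H\circ\Phi$.*

Theorem B of [1] assumes that the $v_s$ form a symplectic basis, with $v_s$ conjugate to $v_{n+1-s}$. It is therefore contained in case 1. As in [1], the proof first orders the variables and then uses invariance under the flow. Working with the Poincaré–Cartan form gives canonicity and the new Hamiltonian together.

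**Proof.** *Ordering the variables.* In case 2, make a variable with $k_ia_{i0}\not\equiv0$ into $q_1$, and apply Theorem 1(b).

In case 1, Step 1 needs the leading principal minors $\Delta_i$ of $R(b)$ to be nonzero in the order (5). Put $\Delta_0=1$. Let $F_i$ be the span of $v_1,\dots,v_i$, and let $E_i=\{u_1=\dots=u_i=0\}$. Then $\Delta_i\ne0$ if and only if $F_i\oplus E_i=\mathbb C^n$. The symplectic complements are $F_i^\perp=F_{n-i}$ and $E_i^\perp=E_{n-i}$. So $\Delta_i\ne0$ if and only if $\Delta_{n-i}\ne0$, and it suffices to treat $i\le\nu$.

Suppose $\Delta_0,\dots,\Delta_{i-1}\ne0$. Then $F_i\cap E_{i-1}$ is a line, spanned by a vector $v$. Since $v\in F_{n-i+1}$ and $\Delta_{n-i+1}\ne0$, we have $v\notin E_{n-i+1}$. So some $q_j$ or $p_j$ with $j\ge i$ is nonzero on $v$. Exchanges among these pairs make it $q_i$, and then $\Delta_i\ne0$.

In both cases Section 2 gives a resolution (3) in the order (5). Name the new variables $Q_1=\tau,Q_2,\dots,Q_\nu,P_\nu,\dots,P_1$, and rescale $P_1$ by a constant. With $k=k_1$ and $m_1=-k-1$, we have

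$$q_1=\tau^{-k},\qquad p_1=\dots-k^{-1}\tau^{m_1'}P_1,$$

$$q_i=\dots+\tau^{m_i}Q_i,\qquad p_i=\dots+\tau^{m_i'}P_i\quad(i\ge2).$$

The dots contain only lower powers of $\tau$, with coefficients depending on $t$ and the earlier variables. Put $e_i=m_i+m_i'$. In the basis $dt,dQ,dP$,

$$dq_i\wedge dp_i=\tau^{e_i}\,dQ_i\wedge dP_i+(\text{lower powers of }\tau).\tag{6}$$

*Invariant forms have order zero.* Let $X=\partial_t+\sum g_i\partial_{w_i}$ be the holomorphic vector field of the new system. Let $\eta=\tau^N\eta_0$, where $\eta_0$ is a holomorphic form not divisible by $\tau$. If the Lie derivative $L_X\eta$ vanishes, then $Ng_1\eta_0=-\tau L_X\eta_0$. Since $g_1$ is a unit, $N=0$.

*The Poincaré–Cartan form.* Write $H$ also for $H\circ\Phi$, and put

$$\Omega=\sum dq_i\wedge dp_i+dH\wedge dt.$$

Hamilton's equations say exactly that $\iota_X\Omega=0$. Since $\Omega$ is closed, $L_X\Omega=0$. So $\Omega$ has no pole.

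Apart from $t$, the function $q_j$ involves only $Q_1,\dots,Q_j$. The function $p_j$ involves $P_i$ only if $i\ge j$. Hence only the $i$th summand of $\Omega$ contains $dQ_i\wedge dP_i$, and the coefficient is exactly $\tau^{e_i}$. Thus $e_i\ge0$.

The form $dt\wedge\Omega^\nu$ is also invariant. By triangularity, it is a nonzero constant times $\tau^{\sum e_i}$ times the coordinate volume form. So $\sum e_i=0$, and every $e_i=0$.

The operation $[\,\cdot\,]_+$ commutes with $d$, so (6) now gives

$$\Omega=[\Omega]_+=\sum dQ_i\wedge dP_i+d[H]_+\wedge dt.\tag{7}$$

At fixed $t$, this says that $\Phi$ is canonical. Together with $\iota_X\Omega=0$, it says that the new system has Hamiltonian $[H]_+$.

If the system is autonomous, then $XH=0$. So $H$ has no pole, and $[H]_+=H$. Then (7) gives $\sum dq_i\wedge dp_i=\sum dQ_i\wedge dP_i$, including the terms in $dt$. Contracting with $\partial_t$ at fixed $(Q,P)$ gives

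$$\sum_i\bigl((\partial_tq_i)\,dp_i-(\partial_tp_i)\,dq_i\bigr)=0.$$

The forms $dq_i,dp_i$ are independent, so $\partial_t\Phi=0$. ∎
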